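\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\A}{\mathsf{A}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\MM}{\overline{\mathsf{M}}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\AJ}{AJ}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\baselineskip=15pt

\title[The Beauville-Voisin class of an anticanonical hypersurface]
{The Beauville-Voisin class of\\ an anticanonical hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a nonsingular anticanonical hypersurface of dimension at least $3$
in an arbitrary Fano manifold $Y$. We prove that the $0$-cycle cut on $X$ by a
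curve of $Y$ is determined by its degree, up to restrictions of Abel-Jacobi
trivial $1$-cycles. If $Y$ has no nonzero such cycles, the Beauville-Voisin
theorem follows for $X$: all points on rational curves have the same class in
Chow, and every $0$-cycle formed from divisors and Chern classes is a multiple
of it. This extends Bazhov's theorem for homogeneous $Y$, with no group action
and no restriction on the Picard number or the intermediate Jacobian.

The proof combines a boundary relation on a space of genus $0$ stable maps,
the vanishing of the first cohomology of a nef and big divisor, and a
positivity property of families of free curves.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Canonical $0$-cycles}
We work over $\com$, and Chow groups $\A_\star$ have $\Q$-coefficients.
Beauville and Voisin \cite{BV} proved that every projective $K3$ surface
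carries a distinguished $0$-cycle class of degree 1. It is represented by any
point of a rational curve. The product of two divisors is a multiple of it, and
so is the second Chern class.

By a {\it Calabi-Yau manifold}, we mean a simply connected, nonsingular,
projective variety $X$ of dimension $n\geq 3$ with
$$K_X\cong\OO_X\,,\qquad h^{p,0}(X)=0\ \ \text{for}\ \ 0<p<n\,.$$
The group $\A_0(X)$ is infinite dimensional. Unlike for $K3$ surfaces, the
subring generated by divisors may fail to inject into cohomology \cite{Bea}.
For $0$-cycles, however, the statement of \cite{BV} is expected to persist, see
the introduction of \cite{Baz}.

\begin{conjecture}\label{c1}
A Calabi-Yau manifold $X$ has a class $o_X\in\A_0(X)$ of degree $1$ such that
\begin{enumerate}
\item[(i)] every point of a rational curve in $X$ has class $o_X$,
\item[(ii)] every polynomial of codimension $n$ in divisors and Chern classes
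of $X$ lies in $\Q\, o_X$.
\end{enumerate}
\end{conjecture}

For general Calabi-Yau hypersurfaces in projective space, Voisin \cite{V2}
proved more: {\it all} products of cycles of positive and complementary
codimensions are proportional. Fu \cite{Fu} treated general complete
intersections, and Laterveer and Vial \cite{LV} treated hypersurfaces with
quotient singularities. The closest result to ours is due to Bazhov \cite{Baz}.
For a Calabi-Yau hypersurface in a projective homogeneous variety, he shows
that products of $n$ divisors, and restrictions of curves of the ambient
variety, are multiples of a point on a rational curve.

\subsection{Anticanonical hypersurfaces}\label{setup}
Let $Y$ be a Fano manifold of dimension $n+1\geq 4$, and let
$$\iota:X\hookrightarrow Y$$
be a nonsingular member of $|{-K_Y}|$. By the Lefschetz theorems, $X$ is a
Calabi-Yau manifold and $\Pic(Y)\cong\Pic(X)$. We write $H=\iota^*[X]$ for the
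ample class of the normal bundle.

Let $J$ be the intermediate Jacobian of $H^{2n-1}(Y)$, and let
$$\F(Y)\,=\,\ker\Big(\AJ:\A_1(Y)_{\mathrm{hom}}\to J\otimes\Q\Big)$$
be the space of Abel-Jacobi trivial 1-cycles. Our first result holds for every
pair $(Y,X)$.

\begin{theorem}\label{t1}
Let $\gamma\in\A_1(Y)$ satisfy $\deg\iota^*\gamma=0$. Then
$$\iota^*\gamma\ \in\ \iota^*\F(Y)\,.$$
\end{theorem}

In particular, neither the homology class of $\gamma$ nor its Abel-Jacobi
invariant contributes to $\A_0(X)$ beyond $\iota^*\F(Y)$.

\begin{theorem}\label{t2}
If $\F(Y)=0$, then Conjecture \ref{c1} holds for every nonsingular
$X\in|{-K_Y}|$. Moreover,
\begin{enumerate}
\item[(iii)] $\iota^*\A_1(Y)=H\cdot\A_1(X)=\Q\, o_X$,
\item[(iv)] there is a big divisor on $X$ all of whose points have class $o_X$,
\item[(v)] $a\cdot b\in\Q\,o_X$ for all $a\in\A^k(X)$ and $b\in\A^{n-k}(X)$ in
the kernel of $\iota_*$.
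\end{enumerate}
\end{theorem}

The integral Chow group of 0-cycles of $X$ is torsion free \cite{Roi}, so the
resulting identities hold over $\Z$. For example,
$$c_n(X)\,=\,\chi_{\mathrm{top}}(X)\cdot o_X\,.$$

\subsection{The condition $\F(Y)=0$}
The Bloch-Beilinson conjectures predict that $\F(Y)$ vanishes exactly when
$h^{p,1}(Y)=0$ for all $p\geq3$. The vanishing is known for
\begin{enumerate}
\item[$\bullet$] Fano manifolds whose Chow ring injects into cohomology, such as
those with a $\com^*$-action with finitely many fixed points (toric,
homogeneous, and spherical Fano manifolds in particular) and those which are
fine moduli spaces of representations of acyclic quivers \cite{KW},
\item[$\bullet$] all Fano manifolds of dimension at most 3 \cite{BS,Mur},
\item[$\bullet$] moduli spaces of stable bundles of rank 2 with fixed
determinant of odd degree on a curve \cite{CH}.
\end{enumerate}
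The condition is preserved by products. Indeed, $\A_1$ of a Fano manifold is
spanned by rational curves \cite{TZ}, and the diagonal of $\proj^1$ decomposes,
so
$$\A_1(Y_1\times Y_2)=\A_1(Y_1)\oplus\A_1(Y_2)\,.$$
Theorem \ref{t2} therefore applies to every product of the above manifolds of
total dimension at least 4.

\subsection{Rational curves}
A point of $X$ is {\it special} if its class lies in $\iota^*\A_1(Y)$. The proof
of Theorem \ref{t1} has three steps.
\begin{enumerate}
\item[$\bullet$] Rational curves meeting $X$ in two points cover $Y$. A boundary
relation on their moduli space, pushed forward to $X$, yields a big divisor of
special points (Section \ref{two}).
\item[$\bullet$] The classes of these points are governed by maps to $J$. By
Kawamata-Viehweg vanishing, they are constant along a big divisor, modulo
$\iota^*\F(Y)$ (Section \ref{const}).
\item[$\bullet$] A free curve moves enough to place all of its intersection
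points with $X$ on that divisor, with $n-2$ parameters to spare
(Section \ref{free}).
\end{enumerate}

The use of rational curves with prescribed contact to produce relations among
points of an anticanonical hypersurface is due to Voisin \cite{V1}. Our
existence proof for such curves is a logarithmic bend and break argument, as in
\cite{KM}. The boundary relation is the standard one for $\psi_1+\psi_2$ in
genus 0, see \cite{LP}.

\subsection{Open cases}
We do not prove Conjecture \ref{c1} in general. It remains open for Calabi-Yau
manifolds which are not anticanonical, and our argument does not decide it when
$\F(Y)\neq0$. Nor do we treat the product of an arbitrary pair of cycles. In
Section \ref{ex}, we show that Theorem \ref{t1} fails for $n=2$ and that the
term $\iota^*\F(Y)$ cannot be removed for any $n$.

\section{Special points}

\subsection{Families of $1$-cycles}
For $0$-cycles on $X$, we write $z\equiv z'$ if $z-z'\in\iota^*\F(Y)$.

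Let $T$ be a nonsingular, connected, projective variety. A class
$\Gamma\in\A^n(T\times Y)$ assigns a 1-cycle $\Gamma_\zeta\in\A_1(Y)$ to every
$\zeta\in\A_0(T)$. If $\Gamma$ is integral, the map
$$T\to J\,,\qquad t\mapsto\AJ(\Gamma_t-\Gamma_{t_0})$$
is holomorphic \cite[I, Chapter 12]{Vb} and hence factors through $\Alb(T)$.
For every $\Gamma$, we conclude
\begin{equation}\label{alb}
\iota^*\Gamma_\zeta\equiv0\quad\text{if $\zeta$ has degree 0 and trivial
Albanese class.}
\end{equation}

Every point of $T$ is rationally equivalent to a 0-cycle supported on a given
dense open set. So two correspondences which agree on the general point of $T$
agree on all points. We will use this without further comment.

\subsection{Two lemmas}

\begin{lemma}\label{l1}
A point $x\in X$ is special if it lies on a rational curve $C\subset X$, or if
there is an irreducible curve $C\subset Y$ with $C\cap X=\{x\}$.
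\end{lemma}

\begin{proof}
In both cases $\iota^*[C]=(X\cdot C)\,[x]$, and $X\cdot C>0$.
\end{proof}

\begin{lemma}\label{l2}
Let $\mu:T\to X$ be a morphism whose image consists of special points. There is
a class $\Gamma\in\A^n(T\times Y)$ with $\iota^*\Gamma_t=[\mu(t)]$ for all
$t\in T$.
\end{lemma}

\begin{proof}
Using Chow varieties, choose countably many nonsingular projective varieties $B$
and classes $\Xi\in\A^n(B\times Y)$ so that every element of $\A_1(Y)$ is of the
form $\Xi_b$. Each set
$$\big\{\,(t,b)\in T\times B\ \big|\ \iota^*\Xi_b=[\mu(t)]\,\big\}$$
is a countable union of closed subvarieties \cite[II, Chapter 10]{Vb}. Their
projections cover $T$. Since $\com$ is uncountable, one of these subvarieties
surjects onto $T$. After cutting by hyperplanes and resolving, we obtain a
nonsingular projective $V$ with maps $u:V\to T$ and $v:V\to B$, where $u$ is
generically finite and surjective. Then
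$$\Gamma=\frac1{\deg u}\,(u\times\mathrm{id})_*(v\times\mathrm{id})^*\,\Xi$$
has the required property.
\end{proof}

\section{Rational curves with two contacts}\label{two}

\subsection{Existence}

\begin{lemma}\label{l3}
Every point $y\in Y\setminus X$ lies in the image of a nonconstant map
$f:\proj^1\to Y$ for which $f^{-1}(X)$ has at most two points.
\end{lemma}

\begin{proof}
By Mori's theorem, $y$ lies on a rational curve. Let $d$ be the least value of
$X\cdot C$ for such curves $C$. Among the maps $f:\proj^1\to Y$ with $f(1)=y$
and $\deg f^*X=d$, choose one for which the number $m$ of points of $f^{-1}(X)$
is least. Suppose $m\geq3$.

The scheme of maps sending $1$ to $y$ has dimension at least $d$ at $f$, since
$X$ is anticanonical \cite[II.1]{Kol}. Pulling back $X$ defines a morphism from
it to $\mathrm{Sym}^d\,\proj^1$. The divisors with the same multiplicities as
$f^*X$ form a locus of codimension $d-m$. Its preimage thus has dimension at
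least $m$ at $f$, while the automorphism group of $(\proj^1,1)$ has dimension 2.
We obtain a nonconstant family of 1-pointed stable maps
$$\mathcal C\to B\,,\qquad \sigma:B\to\mathcal C\,,\qquad g:\mathcal C\to Y$$
over a nonsingular projective curve, with $g\circ\sigma=y$, whose general member
has $m$ points mapping to $X$.

Every fiber has a noncontracted component whose image contains $y$. By the
minimality of $d$, all other components are contracted, and by stability there
are none. So $\mathcal C$ is a $\proj^1$-bundle. The reduced divisor
$g^{-1}(X)$ is disjoint from $\sigma$ and is finite of degree $m$ over $B$. By
the minimality of $m$, it is \'etale over $B$. After a base change,
$\mathcal C$ has $m+1$ disjoint sections, among them $\sigma$. Hence
$\mathcal C=\proj^1\times B$ with $\sigma$ constant. Since $g$ contracts
$\sigma$, the rigidity lemma shows that $g$ factors through $\proj^1$. The
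family is then constant, a contradiction.
\end{proof}

\begin{proposition}\label{p1}
There exist integers $p,q>0$, a nonsingular connected variety $S$, and a
morphism $f:\proj^1\times S\to Y$ with
\begin{equation}\label{contact}
f^*X=p\,\big[\{0\}\times S\big]+q\,\big[\{\infty\}\times S\big]
\end{equation}
for which $f(0,-):S\to X$ is dominant.
\end{proposition}

\begin{proof}
The maps of Lemma \ref{l3} form countably many families. One of them gives a
dominant $f$ satisfying \eqref{contact} with $p>0$ and $q\geq0$. Let
$P\subset\proj^1$ be the support of $p[0]+q[\infty]$. For general $s\in S$, the
differential
$$df:\ T_{\proj^1}(-P)\ \oplus\ \big(T_sS\otimes\OO_{\proj^1}\big)\
\longrightarrow\ f_s^*\,T_Y(-\log X)$$
is generically surjective. The source is globally generated and the target has
degree 0, so the target is a trivial bundle. The line bundle $T_{\proj^1}(-P)$
maps to it nontrivially, which forces $q>0$.

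Now $df$ is a map of trivial bundles, so it is surjective at $0$. Let
$x=f(0,s)$. The natural map from the fiber of $T_Y(-\log X)$ at $x$ to $T_xY$
has image $T_xX$, and it annihilates the image of $T_{\proj^1}(-P)$. Therefore
$T_sS\to T_xX$ is surjective.
\end{proof}

\subsection{Degenerate fibers}\label{degen}
Choose a subvariety of $S$ of dimension $n$ which dominates $X$, and take the
closure of its image in the moduli space $\MM_{0,2}(Y)$ of stable maps. After an
alteration, we obtain a nonsingular, connected, projective variety $Z$ of
dimension $n$ and a family of stable maps
$$\pi:\mathcal C\to Z\,,\qquad\sigma_1,\sigma_2:Z\to\mathcal C\,,\qquad
f:\mathcal C\to Y\,,$$
with $f^*X=p\sigma_1+q\sigma_2$ on the general fiber. Let
$$x_i=f\circ\sigma_i:Z\to X\,.$$
The map $x_1$ is surjective and generically finite. For all $z\in Z$,
\begin{equation}\label{sum}
p\,[x_1(z)]+q\,[x_2(z)]\,=\,\iota^*f_*[C_z]\,.
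\end{equation}
Let $Z^\circ\subset Z$ be the open set over which the fiber $C_z$ is irreducible
and does not map into $X$.

\begin{lemma}\label{l4}
If $z\notin Z^\circ$, then $x_1(z)$ is special.
\end{lemma}

\begin{proof}
We first show that every connected component $K$ of $C_z\cap f^{-1}(X)$ contains
a marking. Pull the family back to a general nonsingular curve germ through $z$,
and resolve the total space. There, $E=f^*X$ is the sum of $p\sigma_1+q\sigma_2$
and an effective divisor on the central fiber. If $K$ contained no marking, it
would give a nonzero part $E'$ of $E$, disjoint from $E-E'$ and supported on a
proper subset of the central fiber. Zariski's lemma gives $(E')^2<0$. But
$(E')^2=E'\cdot E\geq0$, since $X$ is ample.

Now suppose $x_1(z)$ is not special. By \eqref{sum}, $x_2(z)$ is not special
either, and $x_1(z)\neq x_2(z)$. Let $K_i$ be the connected component containing
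the $i^{\text{th}}$ marking. By Lemma \ref{l1}, $f$ contracts $K_i$ to $x_i(z)$,
so $K_1\neq K_2$. A noncontracted component of $C_z$ meets $K_1\cup K_2$ by
ampleness. By Lemma \ref{l1} again, it meets both $K_1$ and $K_2$. Since $C_z$
is a tree, there is only one such component. A contracted tree attached to it
would carry both markings by stability, which is excluded by
$x_1(z)\neq x_2(z)$. Hence $z\in Z^\circ$.
\end{proof}

\subsection{The boundary relation}

\begin{proposition}\label{p2}
There is a big effective divisor $D\subset X$ all of whose points are special.
\end{proposition}

\begin{proof}
Over $Z^\circ$, the family is a $\proj^1$-bundle with two disjoint sections, and
$f^*X=p\sigma_1+q\sigma_2$. Let $\psi_i$ be the cotangent line class at
$\sigma_i$. On $Z^\circ$, we have
$$x_1^*H=-p\,\psi_1\,,\qquad x_2^*H=-q\,\psi_2\,,\qquad\psi_1+\psi_2=0\,.$$
Therefore
$$q\,x_1^*H+p\,x_2^*H\,=\,\sum_\nu c_\nu[B_\nu]\ \in\ \A^1(Z)\,,$$
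where the $B_\nu$ are the divisorial components of $Z\setminus Z^\circ$.
Pushing forward by $x_1$ gives
$$q\deg(x_1)\cdot H+p\cdot x_{1*}x_2^*H\,=\,\sum_\nu c_\nu\,x_{1*}[B_\nu]\,.$$
The left side is the sum of an ample class and an effective class. Hence
$D=\sum_\nu x_{1*}[B_\nu]$ is big. Its points are special by Lemma \ref{l4}.
\end{proof}

\section{The canonical class}\label{const}

\subsection{A nef and big divisor}
Choose a multiple $kD$ whose linear system defines a generically finite map. Let
$$\mu:X'\to X$$
be a projective log resolution of $D$ and of the base ideal of $|kD|$. Let $M$
be the effective divisor obtained from $\mu^*(kD)$ by subtracting the fixed part
of its linear system. Then
\begin{enumerate}
\item[$\bullet$] $\OO(M)$ is globally generated and big,
\item[$\bullet$] the support $\bigcup_iM_i$ of $M$ has simple normal crossings,
\item[$\bullet$] all points of $\mu(M)$ are special.
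\end{enumerate}

\begin{lemma}\label{l5}
The divisor $M$ is connected. If holomorphic $1$-forms $\omega_i$ on the
components $M_i$ have equal pull-backs to all intersections $M_i\cap M_j$, then
all $\omega_i$ vanish.
\end{lemma}

\begin{proof}
Since $n\geq3$, Kawamata-Viehweg vanishing gives $H^r(X',\OO(-M))=0$ for
$r\leq2$. Together with $H^1(X',\OO)=0$, we find
$$H^0(M,\OO_M)=\com\,,\qquad H^1(M,\OO_M)=0\,.$$
So $M$ is connected, and the exponential sequence of the complex space $M$ shows
$H^1(M,\Z)=0$. By \cite{Del}, the kernel of the difference map
$$\bigoplus_iH^1(M_i,\com)\longrightarrow\bigoplus_{i<j}H^1(M_i\cap M_j,\com)$$
is $\mathrm{Gr}^W_1H^1(M,\com)$, which is zero.
\end{proof}

\subsection{Constancy}

\begin{proposition}\label{p3}
For all $u,u'\in M$, we have $[\mu(u)]\equiv[\mu(u')]$.
\end{proposition}

\begin{proof}
By Lemma \ref{l2}, there are an integer $N>0$ and integral classes
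$\Gamma^i\in\A^n(M_i\times Y)$ satisfying
$$\iota^*\Gamma^i_u=N\,[\mu(u)]\qquad\text{for all }u\in M_i\,.$$
Fix points $u_i\in M_i$, and define holomorphic maps
$$a_i:M_i\to J\,,\qquad a_i(u)=\AJ\big(\Gamma^i_u-\Gamma^i_{u_i}\big)\,.$$
For $u,u'$ in the same connected component of $M_i\cap M_j$, the cycle
$$\big(\Gamma^i_u-\Gamma^j_u\big)-\big(\Gamma^i_{u'}-\Gamma^j_{u'}\big)$$
is homologically trivial and lies in the kernel of $\iota^*$. Let $J_0\subset J$
be the subgroup generated by the Abel-Jacobi invariants of all these cycles. It
is a finite sum of images of Albanese varieties, and hence a complex subtorus.
By construction, every homologically trivial $\gamma$ with $\AJ(\gamma)\in J_0$
satisfies $\iota^*\gamma\equiv0$.

Let $\overline a_i:M_i\to J/J_0$ be the induced maps. The difference
$\overline a_i-\overline a_j$ is locally constant on $M_i\cap M_j$. So for every
holomorphic 1-form $\omega$ on $J/J_0$, the forms $\overline a_i^{\,*}\omega$
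agree on the intersections. They vanish by Lemma \ref{l5}. Hence
$\overline a_i$ is constant, $a_i(M_i)\subset J_0$, and
$$[\mu(u)]\equiv[\mu(u_i)]\qquad\text{for all }u\in M_i\,.$$
We conclude by the connectedness of $M$.
\end{proof}

From now on, $o_X$ denotes the class of a fixed point of $\mu(M)$.

\section{Free curves}\label{free}

\subsection{Positivity}\label{pos}
An irreducible component $\mathcal H$ of $\MM_{0,0}(Y)$ will be called
{\it free} if its general member is an embedded nonsingular rational curve $C$
with globally generated normal bundle $N_C$. Let $m=X\cdot C$. Then
$$N_C\cong\bigoplus_{j=1}^n\OO(a_j)\,,\qquad a_j\geq0\,,\qquad
\sum_{j=1}^n a_j=m-2\,,$$
and $\mathcal H$ has dimension $n+m-2$. The map from the universal curve to $Y$
is smooth along $C$. By generic smoothness, the general member meets $X$
transversally.

Let $T$ be a nonsingular, connected, projective alteration of $\mathcal H$
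carrying the family of stable maps. We may choose $T$ so that the $m$ points of
$C\cap X$ define morphisms
$$e_1,\ldots,e_m:T\to X'\,.$$
At a general point of $T$, the tangent space is $H^0(C,N_C)$, and the
differential of $e_i$ is evaluation at the $i^{\text{th}}$ point of $C\cap X$.
In particular, each of these points sweeps out a dense subset of $X$, so the
lift to $X'$ makes sense. If $C_t$ is the 1-cycle of $Y$ associated to
$t\in T$, then
\begin{equation}\label{cut}
\iota^*[C_t]=\sum_{i=1}^m\big[\mu(e_i(t))\big]\,.
\end{equation}
Let $h$ be an ample class on $T$, and define
$$\tau\,=\,e_1^*M\cdots e_m^*M\cdot h^{n-3}\ \in\ \A_1(T)\,.$$

\begin{lemma}\label{l6}
The degree of $\tau\cdot h$ is positive, and the homomorphism
$$\Pic^0(T)\to\Alb(T)\,,\qquad L\mapsto\mathrm{alb}(\tau\cdot L)$$
is surjective.
\end{lemma}

\begin{proof}
Let $t\in T$ be general, and let $V_i\subset T_t^*T$ be the image of the
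transpose of $de_i$. For a nonempty subset $I\subset\{1,\ldots,m\}$,
$$\dim\sum_{i\in I}V_i\,=\,\sum_{j=1}^n\min\big(a_j+1,|I|\big)\,.$$
If some $a_j+1\geq|I|$, the sum is at least $|I|+n-1$. Otherwise it equals
$m+n-2$. Since $n\geq3$, the sum is at least $|I|+1$ in both cases.

Let $\xi_0\in T^*_tT$ be nonzero. For every $I$, the images of the $V_i$ with
$i\in I$ span a subspace of dimension at least $|I|$ in $T_t^*T/\com\xi_0$. By
Rado's theorem \cite{Rado}, this condition allows us to pick one vector from
each image so that the $m$ vectors are independent. In other words, there are
$\xi_i\in V_i$ for which
\begin{equation}\label{indep}
\xi_0,\xi_1,\ldots,\xi_m\ \text{ are linearly independent.}
\end{equation}

Represent $h$ by a K\"ahler form $\eta$. Represent $M$ by the pull-back $\theta$
of a Fubini-Study form, which is semipositive on $X'$ and positive on a dense
Zariski open set. The class $\tau$ is represented by
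$$\Theta=e_1^*\theta\wedge\cdots\wedge e_m^*\theta\wedge\eta^{n-3}\,.$$
At $t$, the form $e_i^*\theta$ dominates a positive multiple of
$\sqrt{-1}\,\xi_i\wedge\overline\xi_i$. By \eqref{indep},
$$\sqrt{-1}\,\xi_0\wedge\overline\xi_0\wedge\Theta>0$$
at $t$, for every $\xi_0\neq0$. The weak inequality holds at all points of $T$.
Therefore $\int_T\eta\wedge\Theta>0$, and
$$\int_T\sqrt{-1}\,\omega\wedge\overline\omega\wedge\Theta>0$$
for every nonzero holomorphic 1-form $\omega$ on $T$.

The differential of $\Pic^0(T)\to\Alb(T)$ is the map
$H^{0,1}(T)\to H^{1,0}(T)^*$ given by cup product with $\Theta$
\cite[I, Chapter 12]{Vb}. By the last inequality, it is an isomorphism.
\end{proof}

\begin{proposition}\label{p4}
Every member $C$ of a free component satisfies
$\iota^*[C]\equiv(X\cdot C)\,o_X$.
\end{proposition}

\begin{proof}
Write $C=C_t$, and let $\delta>0$ be the degree of $\tau\cdot h$. By Lemma
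\ref{l6}, we can choose $L\in\Pic^0(T)$ so that
$$\zeta=\tau\cdot(h+L)$$
differs from $\delta\,[t]$ by a cycle with trivial Albanese class. By
\eqref{alb},
$$\delta\cdot\iota^*[C_t]\,\equiv\,\iota^*[C_\zeta]\,.$$
Since $\zeta$ is obtained by intersecting with the divisors $e_i^*M$, it is
represented by a 0-cycle supported on $\bigcap_i e_i^{-1}(M)$, whether or not
the intersection is proper \cite[Section 2.3]{Ful}. For a point $s$ of this
intersection, \eqref{cut} and Proposition \ref{p3} give
$\iota^*[C_s]\equiv m\,o_X$. Hence $\iota^*[C_\zeta]\equiv\delta m\,o_X$.
\end{proof}

\subsection{Generation}

\begin{lemma}\label{l7}
The members of free components span $\A_1(Y)$.
\end{lemma}

\begin{proof}
Since $Y$ is Fano, it is rationally connected. We use four known facts:
\begin{enumerate}
\item[(a)] $\A_1(Y)$ is spanned by rational curves \cite{TZ},
\item[(b)] every finite subset of $Y$ lies on a very free rational curve
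\cite[IV.3.9]{Kol},
\item[(c)] a comb with a fixed handle and sufficiently many free teeth has a
smoothable subcomb with at least one tooth \cite[II.7.9]{Kol},
\item[(d)] the general member of an irreducible family of rational curves
joining two general points is very free, and in dimension at least 3 a general
deformation of a very free curve is an embedding \cite[II.3]{Kol}.
\end{enumerate}
Choose $(y_1,y_2)\in Y^2$ outside the images of the countably many components of
$\MM_{0,2}(Y)$ which do not dominate $Y^2$. Let $R$ be a rational curve. By (b),
we can attach to its normalization any number of very free teeth, each passing
through $y_1$ and $y_2$. By (c), some comb
$$R\cup C_1\cup\cdots\cup C_k\,,\qquad k\geq1\,,$$
lies in a component $\mathcal H$ whose general member is irreducible. By the
choice of $(y_1,y_2)$, the members of $\mathcal H$ join two general points. By
(d), $\mathcal H$ is free, and so are the components containing the $C_i$. Hence
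$[R]$ lies in the span, and (a) finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

\subsection{Proof of Theorem \ref{t1}}
By Proposition \ref{p4} and Lemma \ref{l7},
\begin{equation}\label{main}
\iota^*\gamma\,\equiv\,\deg(\iota^*\gamma)\cdot o_X\qquad
\text{for all }\gamma\in\A_1(Y)\,.
\end{equation}
Theorem \ref{t1} is the case of degree 0. \qed

\subsection{Proof of Theorem \ref{t2}}
Since $\F(Y)=0$, the relation $\equiv$ is equality. Part (iii) follows from
\eqref{main} and the formula $H\cdot c=\iota^*\iota_*c$. In particular, all
special points have class $o_X$. Parts (i) and (iv) then follow from Lemma
\ref{l1} and Proposition \ref{p2}.

Every divisor class of $X$ is restricted from $Y$, and
$$c(T_X)=\iota^*\left(\frac{c(T_Y)}{1+[X]}\right).$$
The 0-cycles of (ii) therefore lie in $\iota^*\A_1(Y)=\Q\,o_X$.

For (v), we return to the family of Section \ref{degen}. Over $Z^\circ$, we have
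$f^*X=p\sigma_1+q\sigma_2$, so every $a\in\A^k(X)$ satisfies
$$\pi_*f^*\iota_*a\,=\,p\,x_1^*a+q\,x_2^*a\ \in\ \A^k(Z^\circ)\,.$$
Let $\iota_*a=\iota_*b=0$, and put $w=a\cdot b$. Then
$$p^2\,x_1^*w-q^2\,x_2^*w$$
vanishes on $Z^\circ$ and is supported on $Z\setminus Z^\circ$. By Lemma
\ref{l4}, its push-forward by $x_1$ lies in $\Q\,o_X$. On the other hand,
\eqref{sum} gives $p\,x_{1*}=-q\,x_{2*}$ on $\A_0(Z)$, modulo $\Q\,o_X$. We
obtain
$$\left(p^2\deg x_1+\frac{q^3}{p}\deg x_2\right)w\ \in\ \Q\,o_X\,.$$
Since $\deg x_1>0$ and $\deg x_2\geq0$, the coefficient is positive. \qed

\section{Sharpness}\label{ex}

\begin{proposition}\label{p5}
For every $n\geq2$, there exist a Fano manifold $Y$ of dimension $n+1$ and a
nonsingular $X\in|{-K_Y}|$ for which $\iota^*\A_1(Y)$ has dimension greater
than $1$.
\end{proposition}

\begin{proof}
Let $(s:t)$ and $(u_0:\cdots:u_{n+1})$ be coordinates on
$\proj^1\times\proj^{n+1}$. For general forms $F,G$ of degree $n+1$ in $u$, let
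$$X=\{\,su_0+tu_1=0\,,\ \ sF+tG=0\,\}\,.$$
For every form $P$ of degree $n$ in $u$, the hypersurface
$$Y_P=\{\,s(F+u_0P)+t(G+u_1P)=0\,\}$$
contains $X$. For $P$ outside a proper closed subset $\Sigma$, it is a Fano
manifold with anticanonical divisor $X$.

Let $x=((s:t),u)\in X$ with $(u_0,u_1)\neq0$. The vectors $(F(u),G(u))$ and
$(u_0,u_1)$ are proportional. So the forms $P$ for which $Y_P$ contains the line
$\proj^1\times\{u\}$ make up an affine hyperplane. Distinct points $x$ give
distinct hyperplanes, and $\Sigma$ contains only finitely many of them. The line
$\proj^1\times\{u\}$ meets $X$ only at $x$. Hence a general point of $X$ is
special for some nonsingular $Y_P$.

If $\iota^*\A_1(Y_P)=\Q\,H^n$ for all nonsingular $Y_P$, we would obtain
$\A_0(X)=\Q\,H^n$. Since $h^{n,0}(X)=1$, this contradicts the theorem of Mumford
and Roitman \cite[II, Chapter 10]{Vb}.
\end{proof}

For $n\geq3$, Proposition \ref{p5} shows that $\iota^*\F(Y)$ is needed in
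Theorem \ref{t1}. For $n=2$, we have $\F(Y)=0$, so Theorem \ref{t1} does not
extend to $K3$ surfaces.

\end{document}
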